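\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\DD}{\mathbf{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof that the normal distribution\\ is freely selfdecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe, Sakuma and Thorbj{\o}rnsen proved that the normal distribution, and
more generally the Askey-Wimp-Kerov distribution $\mu_c$ for every $c$ in
$[-1,0]$, is freely selfdecomposable. We give a short proof of their theorem.
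It does not rely on the free infinite divisibility of these distributions,
which comes out as a by-product. The main ingredient is one elementary lemma,
read off from a Riccati equation. This lemma yields both a global right inverse
of the reciprocal Cauchy transform and the positivity that selfdecomposability
requires.
\end{abstract}

\section{Introduction}

Infinite divisibility with respect to the free additive convolution $\boxplus$
is usually studied through a few analytic transforms, which we recall from
Bercovici and Voiculescu \cite[Section~5]{BV}. Let $\C^+$ and $\C^-$ be the
open upper and lower half-planes. The Cauchy transform of a probability measure
$\mu$ on $\R$ and its reciprocal are
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},
\qquad(z\in\C^+).
\]
The Cauchy-Schwarz inequality gives $-\im G_\mu(z)\ge\im(z)|G_\mu(z)|^2$,
that is,
\begin{equation}\label{eq:imF}
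\im F_\mu(z)\ge\im z,\qquad(z\in\C^+).
\end{equation}
For large $M$ the function $F_\mu$ has an analytic right inverse $F_\mu^{-1}$
on the truncated cone $\Gamma_M=\{x+iy\mid y>\max(|x|,M)\}$, with
$F_\mu^{-1}(iy)/(iy)\to1$ as $y\to\infty$. The Voiculescu transform and the
free cumulant transform of $\mu$ are
\[
\varphi_\mu(w)=F_\mu^{-1}(w)-w,\qquad
\calC_\mu(\zeta)=\zeta\varphi_\mu(1/\zeta).
\]
The function $\varphi_\mu$ determines $\mu$, and on suitable truncated cones
\begin{equation}\label{eq:rules}
\varphi_{\mu\boxplus\lambda}=\varphi_\mu+\varphi_\lambda,\qquad
\varphi_{\DD_t\mu}(w)=t\varphi_\mu(w/t),
\end{equation}
where $\DD_t\mu$ is the image of $\mu$ under multiplication by $t>0$. The only
further result from free probability that our proof needs is the basic
description of the freely infinitely divisible (FID) distributions
\cite[Theorem~5.10]{BV}.

\begin{thm}\label{thm:BV}
The Voiculescu transforms of the FID distributions are exactly the restrictions
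of those analytic functions $\phi\colon\C^+\to\C^-\cup\R$ for which
$\phi(iy)/y\to0$ as $y\to\infty$.
\end{thm}

Following Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT}, we call $\mu$
\emph{freely selfdecomposable} (FSD) if for each $t$ in $(0,1)$ there is a
probability measure $\lambda_t$ with $\mu=\DD_t\mu\boxplus\lambda_t$. They
showed that such a measure is FID.

The Askey-Wimp-Kerov distribution $\mu_c$, where $c>-1$, is the orthogonality
measure of the associated Hermite polynomials (see \cite{AW,Ke}). It is the
symmetric probability measure whose Cauchy transform is the continued fraction
\[
G_{\mu_c}(z)=\cfrac{1}{z-\cfrac{c+1}{z-\cfrac{c+2}{z-\cdots}}}\,.
\]
In particular
\begin{equation}\label{eq:cf}
F_{\mu_c}(z)=z-(c+1)G_{\mu_{c+1}}(z),\qquad(z\in\C^+).
\end{equation}
One has $\mu_0=N(0,1)$, and one puts $\mu_{-1}=\delta_0$.

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} proved that $\mu_c$ is
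FID for $c$ in $[-1,0]$. Hasebe, Sakuma and Thorbj{\o}rnsen
\cite[Theorem~3.3]{HST} then proved that it is FSD for the same values of $c$.
Their proof rests on three results:
\begin{enumerate}[(a)]
\item a characterization of the FSD distributions by the inequality
$\im\calC_\mu'\le0$, whose sufficiency is shown by reconstructing the free
L\'evy measure \cite[Theorem~2.7]{HST};
\item the fact, from \cite{BBLS}, that $F_{\mu_c}$ extends to a conformal map
of some domain onto $\C^+$, which is shown by constructing preimages of
horizontal lines when $c<0$ and by passing to the limit when $c=0$;
\item Kerov's theorem that $F_{\mu_c}'/F_{\mu_c}$ is the Cauchy transform of a
probability measure \cite[Theorem~8.2.5]{Ke}.
\end{enumerate}
For $c=0$, Hasebe and Ueda \cite{HU} later obtained a stronger monotonicity
property of the free L\'evy measure, by means of a detailed study of the
boundary of the domain in (b). We know of no other proofs of free
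selfdecomposability for these measures.

In this paper we prove the theorem of \cite{HST}, for all $c$ in $[-1,0]$,
without quoting (a), (b) or (c). The sufficiency in (a) follows from one
differentiation, which exhibits the Voiculescu transform of $\lambda_t$. For
$c\le0$ the measure in (c) is simply a convex combination of $\mu_c$ and
$\mu_{c+1}$. Most importantly, the domain in (b) never has to be described.
The Riccati equation for $F_{\mu_c}$ shows that $F_{\mu_c}'$ stays away from
$0$ as long as the value of $F_{\mu_c}$ stays in a compact subset of $\C^+$,
and this prevents the inverse function from having a singularity in $\C^+$.

Several ideas are taken from earlier work. The plan of continuing
$F_{\mu_c}$ across the real line and inverting it with the help of the Riccati
equation is that of \cite{BBLS}; see also \cite{AB}, where critical points are
excluded in a similar way. The inequality in Lemma~\ref{lem:key}, and its proof
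in the lower half-plane, come from \cite{HST}. Passing from a lower bound on
the derivative to a global inverse is a classical device of Hadamard \cite{Ha}.

Section~\ref{sec:criterion} contains the criterion for free
selfdecomposability, and Section~\ref{sec:main} contains the proof of the
theorem. The Riccati equation, which is known, is derived from \eqref{eq:cf} in
Appendix~\ref{app:riccati}. Appendix~\ref{app:char}, on which nothing else
depends, gives a short proof of the remaining parts of (a).

\section{A criterion for free selfdecomposability}\label{sec:criterion}

In this section we give a direct proof of the half of \cite[Theorem~2.7]{HST}
that we need.

\begin{prop}\label{prop:criterion}
Let $\mu$ be a probability measure on $\R$. Suppose that $F_\mu^{-1}$ extends
to an analytic function $H\colon\C^+\to\C$ such that
\begin{equation}\label{eq:criterion}
\im\big(H(w)-wH'(w)\big)\le0,\qquad(w\in\C^+).
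\end{equation}
Then $\mu$ is FSD.
\end{prop}

\begin{proof}
Put $\psi(w)=H(w)-wH'(w)$, and fix $t$ in $(0,1)$. Since
$\frac{d}{ds}\big(sH(w/s)\big)=\psi(w/s)$, the analytic function
\begin{equation}\label{eq:cofactor}
\phi_t(w):=H(w)-tH(w/t)=\int_t^1\psi(w/s)\,ds,\qquad(w\in\C^+),
\end{equation}
takes its values in $\C^-\cup\R$. On a truncated cone it equals
$\varphi_\mu(w)-t\varphi_\mu(w/t)$, so $\phi_t(iy)/y\to0$ as $y\to\infty$. By
Theorem~\ref{thm:BV} it extends the Voiculescu transform of a probability
measure $\lambda_t$, and \eqref{eq:rules} gives
$\mu=\DD_t\mu\boxplus\lambda_t$.
\end{proof}

\begin{rem}\label{rem:psi}
Since $\calC_\mu(\zeta)=\zeta H(1/\zeta)-1$, we have
$\psi(w)=\calC_\mu'(1/w)$. Thus \eqref{eq:criterion} is the condition of
\cite{HST}. The function $\psi$ also describes the background driving free
L\'evy process of $\mu$; see \cite{Ju,MS}.
\end{rem}

\section{The normal and Askey-Wimp-Kerov distributions}\label{sec:main}

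In this section we verify \eqref{eq:criterion} for $\mu_c$. Fix $c$ in
$(-1,0]$ and write $F=F_{\mu_c}$. On $\C^+$ this function satisfies the
Riccati equation
\begin{equation}\label{eq:riccati}
\frac{F'(z)}{F(z)}=z-F(z)-\frac{c}{F(z)},
\end{equation}
see \cite{Ke}, \cite[(3.5)]{BBLS} or Appendix~\ref{app:riccati}. For $c=0$ it
says that $G_{\mu_0}'(z)=1-zG_{\mu_0}(z)$, which is an integration by parts.

Let $u$ be the exponential of a primitive of $F$ on $\C^+$. By
\eqref{eq:riccati} it solves the linear equation $u''=zu'-cu$, so it extends to
an entire function. Hence $F=u'/u$ extends to a meromorphic function on $\C$.
The extension, again denoted by $F$, still satisfies \eqref{eq:riccati}. We put
\[
U=\{z\in\C\mid F(z)\in\C^+\}.
\]
This open set contains no poles of $F$. We need no information about its shape
or its connected components.

\begin{lem}\label{lem:key}
For every $z$ in $U$ we have
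\[
F'(z)\ne0\qquad\text{and}\qquad\im\frac{F(z)}{F'(z)}\ge\im z.
\]
\end{lem}

\begin{proof}
Suppose first that $\im z\le0$. Then $z-F(z)\in\C^-$, and
$-c/F(z)\in\C^-\cup\{0\}$ because $c\le0$. By \eqref{eq:riccati} the quotient
$F'(z)/F(z)$ lies in $\C^-$. So it is non-zero, and its reciprocal has positive
imaginary part.

Suppose next that $\im z>0$. By \eqref{eq:riccati} and \eqref{eq:cf},
\[
\frac{F'(z)}{F(z)}=(1+c)G_{\mu_{c+1}}(z)-cG_{\mu_c}(z)=G_\tau(z),
\qquad\text{where}\quad\tau=(1-|c|)\mu_{c+1}+|c|\mu_c.
\]
As $\tau$ is a probability measure, $G_\tau(z)\ne0$, and the inequality is
\eqref{eq:imF} for $\tau$.
\end{proof}

\begin{lem}\label{lem:inverse}
The function $F_{\mu_c}^{-1}$ extends to an analytic function
$H\colon\C^+\to U$ with $F(H(w))=w$ for all $w$ in $\C^+$.
\end{lem}

\begin{proof}
We first show that for every compact subset $K$ of $\C^+$,
\begin{equation}\label{eq:lower}
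\inf\big\{|F'(z)|\bigm|F(z)\in K\big\}>0.
\end{equation}
If not, there are points $z_n$ with $F(z_n)\to w\in K$ and $F'(z_n)\to0$.
Solving \eqref{eq:riccati} for $z$, we see that these points converge:
\[
z_n=F(z_n)+\frac{c+F'(z_n)}{F(z_n)}\longrightarrow w+\frac cw=:z.
\]
By continuity $F(z)=w$ and $F'(z)=0$, which contradicts Lemma~\ref{lem:key}.

Now let $F_{\mu_c}^{-1}$ be defined on $\Gamma_M$. For $R>M$ let $H_R$ be its
Taylor series at $iR$, and let $\Delta$ be the disc of convergence. The
identity theorem gives $F(H_R(w))=w$ on $\Delta$. Suppose that the radius of
$\Delta$ is less than $R$. Then $\overline\Delta$ is a compact subset of
$\C^+$, so $H_R'=1/(F'\circ H_R)$ is bounded on $\Delta$ by \eqref{eq:lower}.
Hence $H_R$ has a finite limit $z_0$ at any given point $w_0$ of
$\partial\Delta$. We have $F(z_0)=w_0\in\C^+$, so $F'(z_0)\ne0$ by
Lemma~\ref{lem:key}. The local inverse of $F$ that sends $w_0$ to $z_0$ then
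continues $H_R$ analytically to a neighborhood of $w_0$. This is impossible,
because a power series has a singular point on its circle of convergence.

Thus $H_R$ converges on $\Delta_R=\{w\mid|w-iR|<R\}$, and it agrees with
$F_{\mu_c}^{-1}$ on the convex open set $\Delta_R\cap\Gamma_M$. The discs
$\Delta_R$ increase to $\C^+$ as $R\to\infty$. By the identity theorem the
functions $H_R$ on these discs fit together to form the required $H$.
\end{proof}

\begin{thm}[Hasebe, Sakuma and Thorbj{\o}rnsen]\label{thm:main}
The distribution $\mu_c$ is FSD for every $c$ in $[-1,0]$.
\end{thm}

\begin{proof}
For $c=-1$ we have $\delta_0=\DD_t\delta_0\boxplus\delta_0$. For $c$ in
$(-1,0]$, let $H$ be as in Lemma~\ref{lem:inverse}. Given $w$ in $\C^+$, put
$z=H(w)\in U$. Then $w=F(z)$ and $H'(w)=1/F'(z)$, so Lemma~\ref{lem:key} gives
\[
\im\big(H(w)-wH'(w)\big)=\im\Big(z-\frac{F(z)}{F'(z)}\Big)\le0.
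\]
Proposition~\ref{prop:criterion} now applies.
\end{proof}

\begin{cor}
Every normal distribution $N(m,\sigma^2)$ is FSD.
\end{cor}

\begin{proof}
If $H$ is the function constructed above for $\mu_0=N(0,1)$, then
$w\mapsto m+\sigma H(w/\sigma)$ extends $F_{N(m,\sigma^2)}^{-1}$, and it also
satisfies \eqref{eq:criterion}.
\end{proof}

\begin{rem}
Since FSD distributions are FID, we have also reproved the main theorem of
\cite{BBLS}. The assumption $c\le0$ entered only through the two cases of
Lemma~\ref{lem:key}.
\end{rem}

\appendix

\section{Proof of the Riccati equation}\label{app:riccati}

For $c>-1$ write $G_c=G_{\mu_c}$ and $F_c=F_{\mu_c}$. We must show that the
function
\[
E_c:=\frac{F_c'}{F_c}-z+F_c+\frac c{F_c}
=-\frac{G_c'}{G_c}-(c+1)G_{c+1}+cG_c
\]
vanishes on $\C^+$; the second expression comes from \eqref{eq:cf}.
Substituting \eqref{eq:cf} and its derivative
$F_c'=1+(c+1)G_{c+1}^2F_{c+1}'$, we get
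\begin{equation}\label{eq:defect}
F_cE_c=(c+1)\big(1+G_{c+1}^2F_{c+1}'-zG_{c+1}+(c+1)G_{c+1}^2\big)
=(c+1)G_{c+1}E_{c+1}.
\end{equation}
Fix $y\ge2$. By symmetry $G_c(iy)=-ig_c$, where
$g_c=\int_\R y(x^2+y^2)^{-1}\mu_c(dx)\in(0,1/y]$. Also
$|G_c'(iy)|\le g_c/y$, so that $|E_c(iy)|\le(2+c+|c|)/y$ for every $c>-1$.
Equation \eqref{eq:cf} reads $1/g_c=y+(c+1)g_{c+1}$, whence
\[
(c+1)g_cg_{c+1}=\frac{(c+1)g_{c+1}}{y+(c+1)g_{c+1}}
\le\frac{c+1}{c+1+y^2}\le\frac{c+1}{c+3}.
\]
Applying \eqref{eq:defect} $n$ times, we find that
\[
|E_c(iy)|\le|E_{c+n}(iy)|\prod_{k=1}^n\frac{c+k}{c+k+2}
=O(n)\cdot\frac{(c+1)(c+2)}{(c+n+1)(c+n+2)}\longrightarrow0
\qquad\text{as $n\to\infty$.}
\]
So $E_c$ vanishes on $i[2,\infty)$, and therefore on $\C^+$. \qed

\section{The full characterization of free selfdecomposability}\label{app:char}

Although Theorem~\ref{thm:main} does not require it, the rest of
\cite[Theorem~2.7]{HST} can also be proved in a few lines.

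\begin{thm}
The following conditions on a probability measure $\mu$ on $\R$ are equivalent:
\begin{enumerate}[\rm(i)]
\item $\mu$ is FSD.
\item $\calC_\mu$ extends analytically to $\C^-$, and $\im\calC_\mu'\le0$
there.
\item $\calC_\mu'(\zeta)=\xi+\int_\R\frac{x+\zeta}{1-x\zeta}\,\rho(dx)$ for a
real number $\xi$ and a measure $\rho$ with
$\int_\R\log(2+|x|)\,\rho(dx)<\infty$.
\end{enumerate}
In that case $(\xi,\rho)$ is unique, and $\mu$ has the free L\'evy-Khintchine
representation
\begin{equation}\label{eq:LK}
\calC_\mu(\zeta)=\xi\zeta+\tfrac12\rho(\{0\})\zeta^2
+\int_\R\Big(\frac1{1-y\zeta}-1-y\zeta\frac{1-y^2}{(1+y^2)^2}\Big)
\frac{k(y)}{|y|}\,dy,
\end{equation}
where $k(y)$ is the mass that $(1+x^{-2})\rho(dx)$ gives to $(y,\infty)$ if
$y>0$, and to $(-\infty,y)$ if $y<0$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:criterion} and Remark~\ref{rem:psi} give
(ii)$\Rightarrow$(i). If (i) holds, then $\mu$ and all the $\lambda_t$ are FID
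by \cite[Section~4]{BNT}. By Theorem~\ref{thm:BV} the extension $H$ exists, and
$\im\phi_t\le0$ in \eqref{eq:cofactor}. As
$\psi=\lim_{t\uparrow1}\phi_t/(1-t)$, this gives (ii). The integrand in (iii)
maps $\C^-$ into $\C^-$, so (iii)$\Rightarrow$(ii) follows by taking a
primitive.

Assume (ii). The Nevanlinna representation of $-\psi$ gives the formula in
(iii) with an extra term $-b/\zeta$, for unique $b\ge0$, $\xi\in\R$ and finite
$\rho$. Since $\calC_\mu(-is)\to0$ as $s\downarrow0$,
\[
-\re\calC_\mu(-i)=-\int_0^1\im\calC_\mu'(-is)\,ds
=\int_0^1\frac bs\,ds+\int_\R\frac{1+x^2}{2x^2}\log(1+x^2)\,\rho(dx).
\]
The left-hand side is finite, so $b=0$ and (iii) holds.

It suffices to check \eqref{eq:LK} on the negative imaginary axis, where
$\calC_\mu(\zeta)=\int_0^1\zeta\,\calC_\mu'(s\zeta)\,ds$. For $x\ne0$,
\[
\int_0^1\zeta\,\frac{x+s\zeta}{1-xs\zeta}\,ds
=\frac{1+x^2}{x^2}\int_0^x
\Big(\frac\zeta{1-y\zeta}-\zeta\frac{1-y^2}{(1+y^2)^2}\Big)dy,
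\]
and for $x=0$ the left-hand side is $\zeta^2/2$. The last integrand is
$O(\min\{|y|,|y|^{-1}\})$, and both sides remain $O(\log(2+|x|))$ when the
integrands are replaced by their absolute values. So we may integrate against
$\rho$ and apply Fubini's theorem on both sides, which gives \eqref{eq:LK}. The
same bound shows that $k(y)|y|^{-1}dy$ is a L\'evy measure.
\end{proof}

\end{document}
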